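# Universally Truthful Multi-Unit Auctions in Fully Polynomial Expected Time

Claude

*Autonomous unpublished manuscript*

## Abstract

When $m$ identical units are sold to $n$ players with arbitrary monotone valuations, the optimal welfare can be approximated within $1-\epsilon$ in time polynomial in $n$, $\log m$ and $1/\epsilon$. Known mechanisms with this approximation ratio give something up. Either they are truthful only for risk-neutral players who cannot see the coins, or they are universally truthful but their expected running time is polynomial only for fixed $\epsilon$.

We give a universally truthful $(1-\epsilon)$-approximation whose expected running time, on every input, is polynomial in $n$, $\log m$ and $1/\epsilon$. One subroutine uses the liquid welfare of Dobzinski and Paes Leme, applied with artificial budgets that the mechanism gradually lowers to zero.

The construction is a black-box reduction. It applies to every packing or covering problem that has an FPTAS and in which the outcomes of each player are totally ordered. In particular, it gives a $(1+\epsilon)$-approximation for multi-unit procurement with arbitrary monotone costs.

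## 1 Introduction

Electricity, bandwidth and government debt are traded in very large numbers of identical units. Buyers in such markets often need some minimum quantity, and suppliers often have setup costs, so marginal values need not decrease. The VCG mechanism must then solve a knapsack problem exactly. A fully polynomial time approximation scheme (FPTAS) for that problem is easy to design, but substituting it into VCG destroys truthfulness. Multi-unit auctions have therefore become a standard test of whether incentives and efficient computation are compatible. See Nisan's survey [14].

With randomization, the test has nearly been passed. Dobzinski and Dughmi [4] gave an FPTAS that is *truthful in expectation*. This guarantee can fail for a player who is risk averse or who learns something about the coins.

### Beyond Truthfulness in Expectation?

A mechanism is *universally truthful* if it is truthful for every outcome of its coins. Vöcking [18] showed that such a mechanism can obtain a $1-\epsilon$ fraction of the optimal welfare, in expected time polynomial for each fixed $\epsilon$. To our knowledge this has been the best such mechanism since 2012. It leaves a natural question: can the dependence on $1/\epsilon$ be made polynomial?

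The obstacle is one of scale. Vöcking adds noise to the valuations so that the perturbed problem can be solved exactly. The noise must be small compared with the largest value, but not too small, and no player may influence the noise in his own prices. The players therefore have to reach a consensus on its magnitude, although each looks only at the other bids. Disagreement is made rare by rounding the largest value very coarsely, and the running time pays exponentially for this.

### An Alternative to Consensus

We let the players disagree. Each player's prices come from his own optimization problem, in which his valuation is kept intact and the others are modified. We ask three things of the modification:

1. The quantities chosen in these different problems must fit together.
2. Little welfare may be lost.
3. Each problem must be exactly solvable in expected polynomial time.

For the first, we only ever *raise marginal values*. Each player then takes at most his share of one common allocation, which we never compute. For the second, we keep the markup small and give the players random weights.

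For the third, we use a branch-and-bound search whose subproblems we express through the objective of Dobzinski and Paes Leme [7]. They cap each player's value at his budget, and show that the resulting *liquid welfare* can be approximated truthfully where the ordinary welfare cannot. Our players have no budgets, but capping is useful to us for a related reason. An FPTAS applied to the liquid welfare errs by a fraction of the budgets, however large the values are. So we guarantee each player some quantity, cap what he can gain beyond it, and repeatedly split the largest cap. Noise is placed at all scales at once, so there is no scale to agree on. It ensures that only polynomially many splits are needed in expectation.

### Related Work

For single-minded players, Briest, Krysta and Vöcking [2] give deterministic truthful FPTASs for several problems of knapsack type. Dobzinski and Nisan [5] give a deterministic $\frac12$-approximation for general valuations and a PTAS for $k$-minded players. They also show that the latter cannot be made fully polynomial with VCG payments unless P = NP. In [6] they exhibit approximately efficient mechanisms that are not affine maximizers.

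The closest work is that of Vöcking [18], from whom we take the idea of a separate VCG problem for each player ("subjective VCG"). Charging a player a marked-up version of a rival's value appears in the Estimate-and-Price auction of [7]. Our feasibility proof is a comparative statics argument in the style of Topkis [17].

Dughmi and Roughgarden [8] turn an FPTAS for any binary packing problem into one that is truthful in expectation and runs in expected polynomial time. Their players may have unordered outcomes, so their class of problems and ours are incomparable. For covering problems their guarantee is only additive. Indeed, VCG-based methods are known to break down for cost minimization unless they are exactly optimal [8, 15]. For procurement with general monotone costs, we know of no earlier truthful approximation scheme, even in expectation.

That noise can turn an FPTAS into an exact algorithm is a theme of smoothed analysis [1, 16], related to the isolation lemma [13]. Shifting geometric noise to compare two probabilities is familiar from online learning [11] and differential privacy [9].

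### Summary of Our Results

For multi-unit auctions with arbitrary monotone valuations, we give a universally truthful $(1-\epsilon)$-approximation that uses $\mathrm{poly}(n,\log m,1/\epsilon)$ value queries and arithmetic operations in expectation (Theorem 6.2). For every packing or covering environment with ordered outcomes, we turn an FPTAS into a universally truthful mechanism with the same guarantee and fully polynomial expected running time (Theorem 5.3). This second result assumes a public bound on the number of bits in a value.

As in [8, 18], the running time is bounded *in expectation over the coins, for every input*. No distribution on inputs is assumed. Once the coins are fixed, the resulting deterministic mechanism may be slow on some inputs, and stopping it early need not preserve truthfulness. We claim no worst-case time bound. In particular, lower bounds that assume every mechanism in the support is efficient on all inputs, such as those based on taxation complexity [3], do not apply here.

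We do not know whether the reduction extends to the unordered outcomes of [8].

## 2 Preliminaries

### 2.1 Environments and mechanisms

There are $n\ge2$ players, and each is assigned a *level* in $\{0,\dots,m\}$, where $m\ge 1$ is written in binary. An environment is a public nonempty set $X\subseteq\{0,\dots,m\}^n$ that is closed under lowering coordinates. Player $i$ has a private nondecreasing valuation $v_i$ over levels, which the mechanism reads through value queries. His utility is $v_i(x_i)-\pi_i$, where $\pi_i$ is his payment.

There is a *null level* $k^\circ$ with $v_i(k^\circ)=0$. In a *packing* environment $k^\circ=0$, so values are nonnegative. In a *covering* environment $k^\circ=m$, and $-v_i$ is a nonnegative cost. We make the usual assumption that no player is indispensable: for each $i$, some $x\in X$ has $x_i=k^\circ$. Our examples are the following.

1. *Multi-unit auctions (packing):* $X=\{x:\sum_i x_i\le m\}$.
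2. *Multi-unit procurement (covering):* a supplier at level $k$ delivers $m-k$ units, and $X=\{x:\sum_i(m-x_i)\ge m\}$.
3. *Nested capacities (packing):* each set in a laminar family of players has a bound on its total level.
4. *Buying a fast path (covering):* each player owns one edge of a graph. His levels are a public list of increasing nonnegative delays, the last of which is $\infty$. An outcome is feasible if some path between two given vertices meets a given bound on the total delay.

A deterministic mechanism is truthful if reporting $v_i$ maximizes player $i$'s utility whatever the others report. It is individually rational if this utility is nonnegative. Our mechanisms have both properties for every outcome of the coins.

### 2.2 Efficiency measures

Let $\mathbf W(x)=\sum_i v_i(x_i)$ and $\mathbf W^*=\max_{x\in X}\mathbf W(x)$. Our goal is
$$\mathbb E[\mathbf W(x)]\ \ge\ \mathbf W^*-\epsilon|\mathbf W^*|,\qquad 0<\epsilon<1. \tag{1}$$
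This is a $(1-\epsilon)$-approximation of welfare for packing and a $(1+\epsilon)$-approximation of cost for covering.

An *FPTAS* is a deterministic algorithm that achieves (1) for all rational valuations of the above form. Its running time is polynomial in $n$, $\log m$, the description of $X$, the bit length of the values and $1/\epsilon$. It need not be truthful.

**Definition 2.1 (Liquid Welfare [7]).** Given nonnegative nondecreasing functions $u_j$ and budgets $\beta_j\ge0$, the liquid welfare of $x$ is $\bar{\mathbf W}(x)=\sum_j\min\{u_j(x_j),\beta_j\}$.

A *liquid solver* for $X$ is a deterministic algorithm that, given such functions, budgets at most $\Lambda$, and $0<\tau<\Lambda$, finds $x\in X$ maximizing $\bar{\mathbf W}$ up to an additive $\tau$. Its running time is polynomial as above, with $\Lambda/\tau$ in place of $1/\epsilon$.

**Lemma 2.2.** *An environment with an FPTAS has a liquid solver.*

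**Proof.** Subtract from each capped function its value at $k^\circ$. The results are valid valuations, and their optimum has absolute value at most $n\Lambda$. Run the FPTAS with parameter $\tau/(n\Lambda)$. ∎

**Lemma 2.3.** *The four environments above have liquid solvers. For multi-unit auctions the solver uses $\mathrm{poly}(n,\log m,\Lambda/\tau)$ queries and arithmetic operations.*

These are standard dynamic programs, which we recall in Appendix A.

### 2.3 VCG on modified values

As observed in [7], running VCG on modified values is generally not truthful. Truthfulness is restored if each player is charged according to the modified values of the *others* and chooses according to his true values. Two new problems then appear.

**Example.** Two players each value a single unit at 2. If values are capped at 1, each is offered the unit for 1 and both take it, which is infeasible. If values are marked up by one percent, each is offered the unit for 2.02. The outcome is now feasible, but the unit is not sold. ∎

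The next section shows that markups are always feasible, and that random weights make the second failure rare.

## 3 A Truthful Framework: The Markup Auction

Fix
$$T=\lceil 4n/\epsilon\rceil,\qquad \eta=\frac1{24nT^3}.$$
Each player receives an independent weight $w_i$, uniform on $\{1+r/T^2: r=1,\dots,T\}$. Note that $w_i+3\eta\le2$.

A *markup rule* turns $v_i$ into a function $\hat v_i$. It may use $w_i$ and further coins independent of the weights, but no other report. We require:

**(P1)** $\hat v_i-(w_i+\eta)v_i$ is nondecreasing.

In particular, $\hat v_i$ is nondecreasing.

**Definition 3.1 (Markup Auction).** For each player $i$, let
$$F_i(x)=w_iv_i(x_i)+\sum_{j\ne i}\hat v_j(x_j),\qquad H_i(k)=\max_{x\in X:\,x_i=k}\ \sum_{j\ne i}\hat v_j(x_j),$$
where an empty maximum is $-\infty$. Find a maximizer $y^{(i)}$ of $F_i$ over $X$. Assign to player $i$ the lowest level $x_i$ with $v_i(x_i)=v_i(y^{(i)}_i)$, and charge him
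$$\pi_i=\big(H_i(k^\circ)-H_i(x_i)\big)/w_i.$$

Lowering the $i$-th coordinate of $y^{(i)}$ to $x_i$ preserves both feasibility and $F_i$. Hence
$$w_iv_i(x_i)+H_i(x_i)=\max_X F_i=\max_k\,[\,w_iv_i(k)+H_i(k)\,]. \tag{2}$$

**Lemma 3.2 (Truthfulness).** *The Markup Auction is universally truthful and individually rational.*

**Proof.** Fix the coins. The price $(H_i(k^\circ)-H_i(k))/w_i$ of level $k$ does not depend on player $i$'s report. By (2), he receives a level that maximizes his reported value minus its price. The null level gives him utility zero. ∎

Since $X$ is closed downward, $H_i$ is nonincreasing. So buyers never receive money and suppliers never pay.

**Lemma 3.3 (Feasibility).** *The assigned vector $x$ belongs to $X$.*

**Proof.** Let $z$ maximize $\sum_j\hat v_j(z_j)$ over $X$. Then $z_i$ maximizes $\hat v_i+H_i$ for every $i$. It suffices to show that $x_i\le z_i$.

Suppose $x_i>z_i$. Since $x_i$ is the lowest level with its value, $v_i(x_i)>v_i(z_i)$. By (P1),
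$$\hat v_i(x_i)-w_iv_i(x_i)>\hat v_i(z_i)-w_iv_i(z_i).$$
By (2), $w_iv_i(x_i)+H_i(x_i)\ge w_iv_i(z_i)+H_i(z_i)$. Adding the two inequalities contradicts the optimality of $z_i$. ∎

For the welfare guarantee, write $\mathbf W_w(x)=\sum_jw_jv_j(x_j)$ and $\Phi(w)=\max_X\mathbf W_w$. We need the markup to be small:

**(P2)** For all coins and all $i$, every maximizer $y$ of $F_i$ satisfies $\mathbf W_w(y)\ge\Phi(w)-24n\eta|\mathbf W^*|$.

**Lemma 3.4 (Welfare).** *Under (P2), the Markup Auction satisfies (1).*

**Proof.** Let $Z=|\mathbf W^*|$ and $t=1/T^2$. For each $w\in[1,1+1/T]^n$, fix a maximizer $o(w)$ of $\mathbf W_w$. All values have the same sign, so the weights change the absolute value of any outcome's welfare by a factor between $1$ and $1+1/T$. Therefore
$$\mathbf W(o(w))\ge\mathbf W^*-Z/T,\qquad |\mathbf W(o(w))|\le2Z,\qquad|\Phi(w)|\le2Z. \tag{3}$$

Fix $i$, and let $w'$ be the drawn vector $w$ with $w_i$ lowered by $t$. Evaluating $\mathbf W_{w'}$ at $y^{(i)}$ and using (P2) gives
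$$\Phi(w')\ge\Phi(w)-Z/T^3-t\,v_i(x_i).$$
Evaluating $\mathbf W_w$ at $o(w')$ gives
$$\Phi(w)\ge\Phi(w')+t\,v_i(o_i(w')).$$
Together they imply $v_i(x_i)\ge v_i(o_i(w'))-Z/T$.

The distributions of $w$ and $w'$ are at total variation distance $1/T$. By (3), $v_i(o_i(\cdot))$ takes values in an interval of length $2Z$. Hence
$$\mathbb E[v_i(x_i)]\ge\mathbb E[v_i(o_i(w))]-3Z/T.$$
Summing over $i$ and applying (3), we get $\mathbb E[\mathbf W(x)]\ge\mathbf W^*-(3n+1)Z/T\ge\mathbf W^*-\epsilon Z$. ∎

## 4 Exact Optimization via Liquid Welfare

Two of our three requirements are now dealt with. It remains to maximize $F_i$ exactly. We first describe the structure that a markup rule needs for this purpose. Sections 5 and 6 give rules that have it.

**Definition 4.1 (Budget Tree).** A budget tree for player $j$ is a complete binary tree of a public depth $D\ge1$. Each node $I$ carries a possibly empty interval of levels, also denoted $I$, and a budget $B(I)\ge0$. Both depend only on $v_j$. The root carries all levels, and the children of a node partition its interval. No child has a larger budget than its parent, and all leaves have budget zero.

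Let $p$ be the power of two in $(\frac1{4n},\frac1{2n}]$, and set
$$K=8n^2D,\qquad\rho=\frac{\eta}{2DK}.$$
Every non-root node of every player has an independent *counter* $G(I)$. It is the number of failures before the first success in trials with success probability $p$, truncated at $K$. Thus
$$\Pr[G=g+1]\ge(1-p)\Pr[G=g]\quad(0\le g<K),\qquad\Pr[G=K]\le e^{-2nD}. \tag{4}$$
The counters are the coins of the markup rule. They are indexed by positions in the trees, independently of the reports. We draw each one when it is first needed, which is equivalent to drawing all of them in advance.

We call a markup rule *good* if intervals, budgets and values $\hat v_j(k)$ can be computed in polynomial time, and it satisfies (P1), (P2) and the following:

**(P3)** On each node $I$, the function $\hat v_j$ varies by at most $2B(I)$.

**(P4)** Let $I$ have parent $J$. Increasing $G(I)<K$ by one changes $\hat v_j$ by a constant function plus $\gamma\cdot\mathbf 1_I$, for some $\gamma\ge\rho B(J)$.

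For the rest of this section, fix a good rule, a liquid solver, the reports, the weights and a player $i$. Let $A$ be either the set of all levels or $\{k^\circ\}$. We maximize $F=F_i$ over $X_A=\{x\in X:x_i\in A\}$, and denote the maximum by $F^*$. The first choice of $A$ yields $y^{(i)}$, then $x_i$ by binary search, and then $H_i(x_i)$ by (2). The second yields $H_i(k^\circ)$. So $2n$ such searches implement the auction, including payments.

A *box* $Q$ consists of one node $I_j$ for each $j\neq i$. Its *points* are the $x\in X_A$ with $x_j\in I_j$ for all $j\ne i$. Let $B(Q)=\max_{j\ne i}B(I_j)$, and let $F(Q)$ be the maximum of $F$ over the points of $Q$. The next lemma is where we use the liquid welfare.

**Lemma 4.2 (Evaluating a box).** *In polynomial time we can decide whether $Q$ has a point and, if so, find a point $x^Q$ with $F(x^Q)\ge F(Q)-\rho B(Q)/2$.*

**Proof.** First, the solver can test whether a vector $z$ belongs to $X$. Take $u_j(k)=\mathbf 1[k\ge z_j]$, budgets 1 and $\tau=\frac12$. The output has liquid welfare $n$ exactly when $z\in X$.

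If some $I_j$ is empty, $Q$ has no point. Otherwise write $I_j=[l_j,r_j]$ and $B=B(Q)$. By binary search, find the highest $r_i\in A$ such that $(r_i,l_{-i})\in X$. By downward closure, $Q$ has a point exactly when $r_i$ exists, and every point of $Q$ has $x_i\le r_i$. If $B=0$, then (P3) shows that $(r_i,l_{-i})$ is a best point, and we return it.

Suppose $B>0$. Write $f_i=w_iv_i$, and $f_j=\hat v_j$ for $j\ne i$. Find the lowest $l_i\in A$ with $f_i(l_i)\ge f_i(r_i)-2nB$. A best point $x^*$ of $Q$ is at least as good as $(r_i,l_{-i})$. By (P3), the other players gain at most $2nB$ in total relative to $l_{-i}$. Hence $x_i^*\in[l_i,r_i]$.

For every player $j$, including $i$, define
$$u_j(k)=\begin{cases}0&k<l_j,\\ 5nB+f_j(k)-f_j(l_j)&k\ge l_j,\end{cases}\qquad\qquad\beta_j=u_j(r_j).$$
These budgets are at most $7nB$. Run the solver with $\tau=\rho B/2$. The ratio $7nB/\tau=14n/\rho$ is polynomial, whatever the value of $B$.

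If $l\le x\le r$, then $\bar{\mathbf W}(x)=5n^2B+F(x)-F(l)$. In particular, $\bar{\mathbf W}(x^*)\ge5n^2B$. On the other hand, $\sum_j(f_j(r_j)-f_j(l_j))\le4nB$. So an outcome with $x_j<l_j$ for some $j$ has liquid welfare at most
$$5n(n-1)B+4nB<5n^2B-\tau.$$
The solver's output therefore satisfies $x\ge l$. Lowering each $x_j$ to $\min\{x_j,r_j\}$ preserves feasibility and liquid welfare. The result is a point of $Q$ whose value is at least $F(x^*)-\tau$. ∎

Let $U(Q)=F(x^Q)+\rho B(Q)/2$, so that
$$F(Q)\le U(Q)\le F(Q)+\rho B(Q)/2. \tag{5}$$

To *split* a box with $B(Q)>0$, take its node of largest budget, breaking ties by player index, and replace it by each of its two children. Starting from the box of roots and splitting whenever possible defines a binary tree $\mathcal T$ of boxes, of depth at most $(n-1)D$. This tree does not depend on the counters.

**Definition 4.3 (Cap-and-Split).** Maintain a list of boxes, initially containing only the box of roots. Repeatedly remove a box $Q$ with the largest $U(Q)$. If $B(Q)=0$, return $x^Q$. Otherwise split $Q$, and add to the list those of its two children that have a point.

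Say that $Q$ *contends* if it has a point and $F(Q)\ge F^*-\rho B(Q)/2$. Say that $Q$ *wins* if it contains every maximizer of $F$ over $X_A$.

**Lemma 4.4.** *Cap-and-Split returns a maximizer of $F$, and every box it splits contends.*

**Proof.** The listed boxes always cover $X_A$. By (5), the removed box therefore has $U(Q)\ge F^*$, and so it contends. If $B(Q)=0$, then $F(x^Q)=U(Q)\ge F^*$. The procedure stops because $\mathcal T$ is finite. ∎

Few boxes can win. We now show that contending is not much more likely than winning.

**Lemma 4.5.** *For every $Q\in\mathcal T$ with $B(Q)>0$,*
$$\Pr[Q\text{ contends}]\le2\Pr[Q\text{ wins}]+ne^{-2nD}.$$

**Proof.** Let $S$ be the set of players $j\neq i$ whose node $I_j$ in $Q$ is not a root. For $j\in S$, the parent of $I_j$ was replaced at some ancestor of $Q$, where it had the largest budget. Budgets do not increase along $\mathcal T$, so this parent has budget at least $B(Q)$.

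Consider an outcome of the counters in which $Q$ contends and $G(I_j)<K$ for all $j\in S$. Increase each of these counters by one. By (P4), up to an additive constant, $F(x)$ increases by
$$\sum_{j\in S}\gamma_j\mathbf 1[x_j\in I_j],\qquad\text{where }\gamma_j\ge\rho B(Q).$$
Every point of $Q$ collects all the terms, and every other element of $X_A$ misses at least one. The best point of $Q$ was behind by at most $\rho B(Q)/2$. It is now strictly ahead of everything outside $Q$, so $Q$ wins.

This map on outcomes is injective. By (4), the image of an outcome has at least $(1-p)^n\ge\frac12$ times its probability. The outcomes we considered thus have total probability at most $2\Pr[Q\text{ wins}]$. Finally, (4) bounds by $ne^{-2nD}$ the probability that $G(I_j)=K$ for some $j\in S$. ∎

**Theorem 4.6.** *Given a liquid solver and a good markup rule, the Markup Auction is feasible, universally truthful and individually rational, and it satisfies (1). On every input, it can be computed with $O(n^2D)$ box evaluations in expectation.*

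**Proof.** The first sentence follows from Lemmas 3.2–3.4. Boxes at the same depth of $\mathcal T$ are disjoint, so at most one of them wins. Hence at most $nD$ boxes win for any outcome of the counters. There are fewer than $2^{nD}$ boxes with positive budget. By Lemmas 4.4 and 4.5, the expected number of splits in one search is at most
$$2nD+2^{nD}\,ne^{-2nD}\le2nD+1.$$
Each split requires two evaluations, and the auction performs $2n$ searches. ∎

The list and the drawn counters can be kept in balanced search trees, which adds only polynomial overhead per evaluation.

## 5 A $(1\pm\epsilon)$-Approximation for Packing and Covering

We now give a good rule. Assume that values are integers with $|v_j(k)|<2^b$, where $b\ge1$ is public. In covering environments the optimal cost may be tiny compared with the largest reported cost. The markup must therefore be small relative to *each* value.

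Let $\sigma=1$ for packing and $\sigma=-1$ for covering. We omit the player's index.

**Definition 5.1 (Markup by Value).** Let $D=b$ and $a_s(k)=\lfloor|v(k)|/2^s\rfloor$. For $0\le s\le b$ and $0\le a<2^{b-s}$, node $(s,a)$ carries the interval $\{k:a_s(k)=a\}$ and the budget $2^s-1$. For $s\geq1$, its children are $(s-1,2a)$ and $(s-1,2a+1)$. For $0\le s<b$, let
$$\psi_s(k)=2^s\left(\sigma a_s(k)+\frac{G(s,a_s(k))-G(s,0)}K\right),$$
and set
$$\hat v(k)=(w+\eta)v(k)+\frac\eta b\sum_{s=0}^{b-1}\psi_s(k).$$

**Lemma 5.2.** *Markup by Value is good.*

**Proof.** Intervals are found by binary search, and $\hat v(k)$ requires one query and at most $2b$ counters.

*(P1).* The integer $\sigma a_s(k)$ is nondecreasing in $k$. When it changes, it increases by at least 1, while the fraction involving the counters decreases by at most 1. So each $\psi_s$ is nondecreasing.

*(P2).* If $a_s(k)=0$, then $\psi_s(k)=0$. Otherwise $|\psi_s(k)|\le2^s(a_s(k)+1)\le2|v(k)|$. Thus $|\hat v-wv|\le3\eta|v|$. All values have the same sign and all weights are at least 1, so
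$$|F_i(x)-\mathbf W_w(x)|\le3\eta\,|\mathbf W_w(x)|\quad\text{for all }x.$$
Compare a maximizer $y$ of $F_i$ with a maximizer of $\mathbf W_w$. For packing we get $\mathbf W_w(y)\ge\frac{1-3\eta}{1+3\eta}\Phi(w)$. For covering we get $|\mathbf W_w(y)|\le\frac{1+3\eta}{1-3\eta}|\Phi(w)|$. In both cases, using $3\eta\le\frac12$ and (3),
$$\mathbf W_w(y)\ge\Phi(w)-12\eta|\Phi(w)|\ge\Phi(w)-24\eta|\mathbf W^*|.$$

*(P3).* On node $(s,a)$, the function $v$ varies by at most $B=2^s-1$, and $\psi_r$ is constant for $r\ge s$. For $r<s$, the function $a_r$ varies by at most $2^{s-r}-1$, so $\psi_r$ varies by at most $2^s\le2B$. Hence $\hat v$ varies by at most $(w+3\eta)B\le2B$.

*(P4).* Increasing $G(s,a)$ by one adds $\gamma=\eta2^s/(bK)$ to $\hat v$ on node $(s,a)$. If $a=0$, it also subtracts $\gamma$ everywhere. The parent has budget $2^{s+1}-1$, and $\gamma=\rho2^{s+1}$. ∎

Combining Lemmas 2.2 and 5.2 with Theorem 4.6 gives the reduction.

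**Theorem 5.3.** *Consider a packing or covering environment with an FPTAS, or just a liquid solver, and $b$-bit integer valuations. There is a universally truthful, individually rational mechanism satisfying (1). On every input, its expected running time is polynomial in $n$, $\log m$, $b$, the description of the environment and $1/\epsilon$.*

By Lemma 2.3, we obtain in particular:

**Corollary 5.4.** *Multi-unit procurement and buying a fast path have universally truthful $(1+\epsilon)$-approximations in fully polynomial expected time. Multi-unit auctions, with or without nested capacities, have universally truthful $(1-\epsilon)$-approximations in fully polynomial expected time.*

## 6 A $(1-\epsilon)$-Approximation for Multi-Unit Auctions with Unbounded Values

For multi-unit auctions we can dispense with $b$ and allow arbitrary nonnegative real values. We do so by building the tree on quantities instead of values.

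**Definition 6.1 (Markup by Quantity).** Let $D=\lceil\log_2(m+1)\rceil$, and set $v(k)=v(m)$ for $k>m$. The nodes are the dyadic intervals $I=[I^-,I^+]$ of $\{0,\dots,2^D-1\}$. Node $I$ carries the levels in $I\cap\{0,\dots,m\}$ and the budget $B(I)=v(I^+)-v(I^-)$. If $I$ is a child of $J$, let
$$\psi(I)=v(J^-)+\frac{B(J)}2\left(\mathbf 1[I\text{ is the right child}]+\frac{G(I)}K\right).$$
With $I_d(k)$ denoting the node of depth $d$ that contains $k$, set
$$\hat v(k)=(w+\eta)v(k)+\frac\eta D\sum_{d=1}^D\psi(I_d(k)).$$

**Theorem 6.2.** *For multi-unit auctions with arbitrary monotone valuations, the Markup Auction with this rule is universally truthful and individually rational. Its expected welfare is at least $(1-\epsilon)\mathbf W^*$. On every input, it computes the allocation and payments with $\mathrm{poly}(n,\log m,1/\epsilon)$ value queries and arithmetic operations in expectation.*

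**Proof.** We check that the rule is good. If $I$ is a child of $J$, then $\psi(I)$ lies in the range $[v(J^-),v(J^+)]$. It is in the lower half of this range for the left child, and in the upper half for the right child.

*(P1).* The ranges of the nodes of a given depth are ordered from left to right and overlap at most in endpoints. So $\psi(I_d(k))$ is nondecreasing in $k$ for each $d$.

*(P2).* Giving all units to one player is feasible, so $0\le\hat v_j-w_jv_j\le2\eta v_j(m)\le2\eta\mathbf W^*$. Hence $0\le F_i-\mathbf W_w\le2n\eta\mathbf W^*$ everywhere, which implies (P2).

*(P3).* Let $I$ have depth $d$. On $I$, the terms of depth at most $d$ are constant, and the deeper terms lie in $[v(I^-),v(I^+)]$. So $\hat v$ varies by at most $(w+2\eta)B(I)\le2B(I)$.

*(P4).* Increasing $G(I)$ by one adds exactly $\rho B(J)$ to $\hat v$ on $I$, and changes nothing else.

Computing $\hat v(k)$ takes $O(D)$ queries. Each box evaluation makes $O(D)$ calls to the solver, all with
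$$\Lambda/\tau\le14n/\rho=O(n^7D^2/\epsilon^3).$$
By Lemma 2.3, it therefore takes $\mathrm{poly}(n,\log m,1/\epsilon)$ queries and operations. Theorem 4.6 completes the proof. ∎

## References

[1] R. Beier and B. Vöcking. Typical properties of winners and losers in discrete optimization. *SIAM J. Comput.*, 2006.

[2] P. Briest, P. Krysta and B. Vöcking. Approximation techniques for utilitarian mechanism design. *STOC*, 2005.

[3] S. Dobzinski. Computational efficiency requires simple taxation. *FOCS*, 2016.

[4] S. Dobzinski and S. Dughmi. On the power of randomization in algorithmic mechanism design. *FOCS*, 2009.

[5] S. Dobzinski and N. Nisan. Mechanisms for multi-unit auctions. *J. Artificial Intelligence Research*, 2010.

[6] S. Dobzinski and N. Nisan. Multi-unit auctions: beyond Roberts. *EC*, 2011.

[7] S. Dobzinski and R. Paes Leme. Efficiency guarantees in auctions with budgets. arXiv, 2013; *ICALP*, 2014.

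[8] S. Dughmi and T. Roughgarden. Black-box randomized reductions in algorithmic mechanism design. *SIAM J. Comput.* 43(1):312–336, 2014.

[9] C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. *TCC*, 2006.

[10] R. Hassin. Approximation schemes for the restricted shortest path problem. *Math. Oper. Res.*, 1992.

[11] A. Kalai and S. Vempala. Efficient algorithms for online decision problems. *J. Comput. Syst. Sci.*, 2005.

[12] E. Lawler. Fast approximation algorithms for knapsack problems. *Math. Oper. Res.*, 1979.

[13] K. Mulmuley, U. Vazirani and V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica*, 1987.

[14] N. Nisan. Algorithmic mechanism design: through the lens of multi-unit auctions. *Handbook of Game Theory*, vol. 4, 2015.

[15] N. Nisan and A. Ronen. Computationally feasible VCG mechanisms. *J. Artificial Intelligence Research*, 2007.

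[16] H. Röglin and S.-H. Teng. Smoothed analysis of multiobjective optimization. *FOCS*, 2009.

[17] D. Topkis. Minimizing a submodular function on a lattice. *Operations Research*, 1978.

[18] B. Vöcking. A universally-truthful approximation scheme for multi-unit auctions. *SODA*, 2012; *Games and Economic Behavior* 113:4–16, 2019.

## A Missing Proofs

**Proof of Lemma 2.3.** We use the usual rounding arguments [10, 12]. Let $\bar u_j=\min\{u_j,\beta_j\}$, $\delta=\tau/n$ and $R=\lceil\Lambda/\delta\rceil$.

The first three environments are given by upper bounds on the total level of sets in a laminar family. For procurement, the bound is $\sum_jx_j\le(n-1)m$. By adding sets of unlimited capacity, arrange the family as a binary tree whose leaves are the players.

For a set $S$ in this tree and $0\le r\le nR$, consider assignments to $S$ that respect all capacities within $S$ and satisfy $\sum_{j\in S}\lfloor\bar u_j(x_j)/\delta\rfloor\ge r$. Let $q_S(r)$ be the least total level of such an assignment, or $\infty$ if there is none. At a leaf, it is found by binary search. If $S$ has children $S'$ and $S''$, it is
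$$\min_{0\le r'\le r}\,[\,q_{S'}(r')+q_{S''}(r-r')\,].$$
In both cases we replace the result by $\infty$ if it exceeds the capacity of $S$. Return an assignment for the largest $r$ with a finite entry at the root. Rounding loses at most $n\delta=\tau$. The number of queries and operations is polynomial in $n$, $\log m$ and $R$.

For paths, replace edge $j$ by one parallel copy for each level $k<m$. Give this copy the delay of level $k$ and the integer cost $\lceil(\bar u_j(m)-\bar u_j(k))/\delta\rceil$. Use a shortest path computation on pairs consisting of a vertex and a total cost at most $nR$ to find a cheapest walk that meets the delay bound. Shorten it to a simple path, and put all unused edges at level $m$. Rounding again loses at most $n\delta=\tau$. ∎
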